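\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\A}{{\bf A}}
\renewcommand{\P}{{\bf P}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sI}{{\mathscr I}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\sX}{{\mathscr X}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Symplectic automorphisms and 0-cycles]{A short proof of Fu's theorem on symplectic automorphisms of Fano varieties of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lie Fu: a polarized symplectic automorphism of the variety of lines on a smooth cubic fourfold fixes the class of every 0-cycle. The main point is that every correspondence to the fibre square of a monomial family of cubics is a sum of exterior products, so that this fibre square need not be compactified.
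\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

According to the conjectures of Bloch and Beilinson, the action of a correspondence on 0-cycles is governed by its action on holomorphic forms. On a hyper-K\"ahler variety these forms are generated by the symplectic form, which leads to the following prediction (see \cite[\S0]{Fu}).

\begin{conj}\label{conj}
A symplectic automorphism of finite order of a projective hyper-K\"ahler variety acts trivially on its Chow group of 0-cycles.
\end{conj}

For K3 surfaces this was proved by Voisin \cite{V12} and Huybrechts \cite{Huy}. We are concerned here with the varieties of lines on cubic fourfolds, which are hyper-K\"ahler by \cite{BD}. Our purpose is to give a simpler proof of the following result.

\begin{thm}[Fu \cite{Fu}]\label{thm:main}
Let $X$ be a smooth cubic fourfold, $F$ its Fano variety of lines, and $f$ an automorphism of $X$ such that the induced automorphism $\hat f$ of $F$ is symplectic. Then $\hat f$ acts as the identity on $\CH_0(F)$. Equivalently, every symplectic automorphism of $F$ preserving the Pl\"ucker polarization acts as the identity on $\CH_0(F)$.
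\end{thm}

We deduce it in \S\ref{sect:incidence} from a statement about the cubic itself.

\begin{thm}\label{thm:decomp}
Let $X$ and $f$ be as above, and let $n$ be the order of $f$. There are finitely many classes $a_j,a'_j\in\CH^2(X)_\Q$ such that
\begin{equation}\label{eqn:decomp}
\Delta_X-\frac1n\sum_{k=0}^{n-1}\Gamma_{f^k}=\sum_j a_j\times a'_j\quad\text{in }\CH^4(X\times X)_\Q,
\end{equation}
where $\Gamma_{f^k}$ denotes the graph of $f^k$.
\end{thm}

Like Fu, we follow Voisin's method of spread \cite{V13,V14}. We diagonalize $f$ and vary the coefficients of the equation of $X$. This gives a family of cubics $\sX\to B$ and a family of Fano varieties $\sF\to B$. The proof has three steps.
\begin{itemize}
\item[(a)] Up to a polynomial in the hyperplane classes, the diagonal of $X$ is the image under an explicit correspondence of the incidence cycle $I\subset F\times F$, which has codimension 2 (Lemma \ref{lemma:36}).
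\item[(b)] The variety $\sX\times_B\sX$ is stratified by open subsets of affine spaces. Hence any correspondence to it is a sum of exterior products, and therefore kills homologically trivial cycles of codimension 2 (Proposition \ref{prop:vanishing}).
\item[(c)] Over a finite \'etale cover of $B$, the non-invariant part of the incidence cycle is homologous to a sum of products of divisors (Proposition \ref{prop:spread}). Applying (b) to the difference gives (\ref{eqn:decomp}).
\end{itemize}

The simplification lies in (a) and (b), which replace the core of Fu's proof \cite[\S4]{Fu}. There, toric geometry is used to construct a smooth compactification of $\sX\times_B\sX$ with trivial Chow groups. Homologically trivial cycles of codimension 4 are then extended to it by resolving a unirational parametrization of the cubics in families and decomposing the resulting motives. We need neither construction. We also dispense with the Hodge conjecture for cubic fourfolds, the spreading of cycles by Hilbert schemes, the degeneration of the Leray spectral sequence, and the reduction to a general member of the family.

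Several ideas are borrowed. The use of the non-invariant projector, the role of monomials, the idea of passing to codimension 2, and the reduction to 1-cycles on $X$ come from \cite{Fu}. Subtracting products of divisors and extending a homologically trivial cycle of codimension 2 are steps in Voisin's treatment of surfaces \cite{V13,V14}. The K\"unneth property in (b) is the elementary half of the K\"unneth formula for linear varieties \cite{To}. Its use to kill homologically trivial cycles is modelled on the classical argument for a decomposable diagonal \cite{ES}. Stratifications have been used with spreads before, for instance in \cite{La18,FLV}.

Two other approaches give parts of Theorem \ref{thm:main}. Voisin's variant of the method of spread \cite[\S3]{V15} requires hypotheses on the invariant linear system and on the independence of the graphs in cohomology; see \cite{La17} for the case of involutions. Li, Yu and Zhang \cite{LYZ} use derived categories and lattice theory to prove Conjecture \ref{conj} for varieties of $K3^{[m]}$-type when the order is not 2 or 4. The proof below treats all orders at once and uses no classification.

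In \S\ref{sect:setting} we fix the notation and state the Hodge theory that we use. Steps (a), (b) and (c) are carried out in \S\ref{sect:incidence}, \S\ref{sect:total} and \S\ref{sect:proof}. In \S\ref{sect:remark} we recall why the two forms of Theorem \ref{thm:main} agree. All varieties are complex, and cohomology has rational coefficients unless otherwise indicated.

\section{Setting and notation}\label{sect:setting}

Let $X=\{T=0\}\subset\P^5$ and $f$ be as in Theorem \ref{thm:main}. The variety $F$ is a smooth, simply connected projective fourfold, and $H^{2,0}(F)$ is spanned by the symplectic form \cite{AK,BD}. We write
\[
F\xleftarrow{\ p\ }P\xrightarrow{\ q\ }X
\]
for the universal line, $h\in\CH^1(X)$ for the hyperplane class, and $g\in\CH^1(F)$ for the Pl\"ucker class. On a product, $h_i$ and $g_i$ denote the pull-backs from the $i$-th factor.

The automorphism $f$ is projective and of finite order $n$ \cite{MM}, so we may choose coordinates in which it is given by a diagonal matrix. As $T$ is an eigenvector of this matrix, the monomials $m_1,\dots,m_N$ occurring in $T$ all have the same eigenvalue. Let $B\subset\A^N$ be the open set of those $b$ for which $\sum b_im_i$ defines a smooth cubic fourfold, and let $o\in B$ be the point corresponding to $T$. The cubics, their Fano varieties and their universal lines form families
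\[
\sF\xleftarrow{\ p\ }\sP\xrightarrow{\ q\ }\sX,
\]
all smooth and projective over $B$.

The group $G=\langle f\rangle$ acts fibrewise on these families, compatibly with $p$ and $q$, and fixes $h$ and $g$. The group $G\times G$ acts on their fibre squares. We shall use the idempotents
\[
\pi^\#=1-\frac1n\sum_{k=0}^{n-1}f^k\in\Q[G],\qquad
\varepsilon=\pi^\#\otimes\pi^\#\in\Q[G\times G].
\]
Since $(f^i\times f^j)_*\Delta_X=\Gamma_{f^{j-i}}$, the left-hand side of (\ref{eqn:decomp}) is $\varepsilon\Delta_X$.

Besides basic intersection theory \cite{Ful}, we use the following standard facts.

\begin{thm}\label{thm:hodge}
\leavevmode
\begin{itemize}
\item[$(i)$] Let $V\to S$ be a smooth projective morphism to a smooth connected quasi-projective variety, and $\bar V$ a smooth projective compactification of $V$. For $s\in S$, the image of $H^2(\bar V)\to H^2(V_s)$ is the space of monodromy invariants.
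\item[$(ii)$] Let $W$ be the complement of finitely many smooth divisors $E_i$ in a smooth projective variety $\bar W$. The kernel of $H^4(\bar W)\to H^4(W)$ is the image of the Gysin map $\bigoplus_iH^2(E_i)\to H^4(\bar W)$.
\item[$(iii)$] Let $V$ be smooth and projective, possibly disconnected, and $\varphi\colon H^2(V)\to H$ a morphism of Hodge structures, up to a Tate twist. Every Hodge class in the image of $\varphi$ is the image of the class of a $\Q$-divisor.
\end{itemize}
\end{thm}

Parts $(i)$ and $(ii)$ are \cite[Th\'eor\`eme 4.1.1]{D2} and \cite[Corollaire 8.2.8]{D3}. Part $(iii)$ follows from the Lefschetz theorem on $(1,1)$-classes, because $H^2(V)$ is polarizable and so $\ker\varphi$ has a complementary Hodge substructure.

\section{The incidence correspondence}\label{sect:incidence}

The class of the variety of pairs of incident lines is
\[
I=(p\times p)_*(q\times q)^*\Delta_X\in\CH^2(F\times F).
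\]
Voisin \cite[Proposition 3.3]{V08} (see also \cite[Part 3]{SV}) proved the relation
\begin{equation}\label{eqn:voisin}
I^2=\alpha\Delta_F+I\cdot\Gamma+\Gamma'\quad\text{in }\CH^4(F\times F)_\Q.
\end{equation}
Here $\alpha\neq0$, $\Gamma$ is a quadratic form in $g_1,g_2$, and $\Gamma'$ is a polynomial in the Chern classes of the tautological bundles of the two factors. This relation does not involve any automorphism. We use it exactly as in \cite[\S2]{Fu}.

\begin{proof}[Theorem \ref{thm:decomp} $\Rightarrow$ Theorem \ref{thm:main}]
Let $l\in F$ correspond to the line $L\subset X$. The correspondence $a_j\times a'_j$ kills $[L]$, since $a_j\cdot[L]\in\CH^5(X)_\Q=0$. Thus (\ref{eqn:decomp}) gives $[L]=\frac1n\sum_k[f^k(L)]$, and hence $[f(L)]=[L]$ in $\CH_1(X)_\Q$.

The restriction of $I$ to $\{l\}\times F$ is $S_l=p_*q^*[L]$. Restricting (\ref{eqn:voisin}), we find
\[
S_l^2=\alpha[l]+\beta g^2\cdot S_l+c,
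\]
with $\beta\in\Q$ and $c\in\CH_0(F)_\Q$ independent of $l$. Since $S_{\hat f(l)}=S_l$ in $\CH^2(F)_\Q$, the class $[\hat f(l)]-[l]$ is torsion in $\CH_0(F)$. By Roitman's theorem \cite{Ro}, the torsion subgroup of $\CH_0(F)$ injects into the Albanese variety of $F$, which is trivial. So $[\hat f(l)]=[l]$. For the second form of the theorem, see Remark \ref{rmk:pol}.
\end{proof}

We now recover $\Delta_X$ from $I$. Consider the $G\times G$-equivariant map
\[
\Theta\colon\CH^2(F\times F)_\Q\to\CH^4(X\times X)_\Q,\qquad
\Theta(w)=(q\times q)_*(p\times p)^*(g_1^2g_2^2\cdot w).
\]
For divisors $D,D'$ on $F$ we have
\begin{equation}\label{eqn:product}
\Theta(D\times D')=q_*p^*(g^2\cdot D)\times q_*p^*(g^2\cdot D'),
\end{equation}
an exterior product of two classes of codimension 2. The next lemma is a cycle-theoretic form of the comparison of intersection forms in \cite{BD}. Identities of this kind are known (compare \cite{Sh,SV}), and we give a direct proof.

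\begin{lemma}\label{lemma:36}
The class $\Theta(I)-36\Delta_X$ is a polynomial in $h_1,h_2$. In particular, $\Theta(\varepsilon I)=36\,\varepsilon\Delta_X$.
\end{lemma}

\begin{proof}
View $P$ as a correspondence from $F$ to $X$, and let $\Lambda$ be the self-correspondence of $F$ given by multiplication by $g^2$. Then $I={}^tP\circ P$ and $\Theta(w)=P\circ\Lambda\circ w\circ\Lambda\circ{}^tP$. Hence $\Theta(I)=\Phi\circ\Phi$, where
\[
\Phi=P\circ\Lambda\circ{}^tP=r_*(g^2)
\]
and $r\colon P\times_FP\to X\times X$ is the natural map.

Over the complement of the diagonal, $r$ is an isomorphism onto the scheme of pairs $(x,y)$ spanning a line of $X$. This scheme has codimension 2. It is cut out by the coefficients of $s^2t$ and $st^2$ in $T(sx+ty)$, which have bidegrees $(2,1)$ and $(1,2)$. On it we have $g=h_1+h_2$, because the Pl\"ucker coordinates $x_iy_j-x_jy_i$ have bidegree $(1,1)$. The localization sequence therefore gives
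\[
\Phi=(2h_1+h_2)(h_1+2h_2)(h_1+h_2)^2+\lambda\Delta_X
\]
for some $\lambda\in\Q$.

Push this equality forward by $\pr_2$. The left-hand side gives 0, since $\pr_2\circ r$ factors through a $\P^1$-bundle $P\times_FP\to P$ and $g^2$ is pulled back from its base. The right-hand side gives $(2\deg h^4+\lambda)[X]=(6+\lambda)[X]$. Thus $\lambda=-6$. The lemma follows, as polynomials in $h_1,h_2$ are stable under composition and are killed by $\varepsilon$.
\end{proof}

\section{Correspondences to the total space}\label{sect:total}

Put $Y=\sX\times_B\sX$, a smooth quasi-projective variety. The goal of this section is the following result, which uses only that the $m_i$ are monomials.

\begin{prop}\label{prop:vanishing}
Let $W\xleftarrow{u}Q\xrightarrow{v}Y$ be morphisms of smooth quasi-projective varieties, with $v$ proper, and let $\kappa\in\CH^*(Q)_\Q$. If $z\in\CH^2(W)_\Q$ has class zero in $H^4(W)$, then
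\[
v_*(\kappa\cdot u^*z)=0\quad\text{in }\CH_*(Y)_\Q.
\]
\end{prop}

We first show that cycles on a product with $Y$ decompose.

\begin{lemma}\label{lemma:kunneth}
For every variety $Z$, the exterior product $\CH_*(Z)\otimes\CH_*(Y)\to\CH_*(Z\times Y)$ is surjective.
\end{lemma}

\begin{proof}
Call a scheme \emph{good} if it has the property claimed for $Y$. Open subsets of affine spaces are good, by homotopy invariance and localization \cite[\S\S1.8--1.9]{Ful}. If a closed subset $V'\subset V$ and its complement are good, then so is $V$. Indeed, a class on $Z\times V$ restricts to some $\sum\alpha_i\times\beta_i$ on $Z\times(V\setminus V')$, so it differs from $\sum\alpha_i\times\bar\beta_i$ by a class coming from $Z\times V'$.

Now $Y$ consists of the triples $(x,y,b)\in\P^5\times\P^5\times B$ such that $b$ lies in the kernel of
\[
M(x,y)=\begin{pmatrix}m_1(x)&\cdots&m_N(x)\\ m_1(y)&\cdots&m_N(y)\end{pmatrix}.
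\]
Consider the finite list formed by the coordinates of $x$, the coordinates of $y$, and the $2\times2$ minors of $M$. Partition $\P^5\times\P^5$ into reduced locally closed strata according to which members of the list vanish. The locus where at least $k$ members vanish is closed, and each stratum where exactly $k$ vanish is open in that locus. By the previous paragraph, it suffices to show that the part of $Y$ above each non-empty stratum $S$ is good.

The conditions on the coordinates place $S$ in a torus $O$, on which we normalize one non-zero coordinate of $x$, and one of $y$, to be 1. On $O$, every monomial is either identically zero or a character. Hence the zero set in $O$ of a minor $m_i(x)m_j(y)-m_j(x)m_i(y)$ is either empty or a closed subgroup. So $S$ is open in a closed subgroup of $O$. The connected components of such a subgroup are translates of a subtorus, so those of $S$ are isomorphic to open subsets of affine spaces.

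On $S$, each entry and each minor of $M$ vanishes either everywhere or nowhere. Thus $M$ has constant rank $\rho$, and if $\rho>0$ a fixed $\rho\times\rho$ minor is invertible. The kernel of $M$ is therefore a trivial vector bundle over $S$. The part of $Y$ above $S$ is then open in $S\times\A^{N-\rho}$, hence good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
Choose a smooth projective compactification $\bar W$ of $W$ whose boundary is a union of smooth divisors $E_i$. We first extend $z$ by the argument of \cite{V13}. Let $\bar z\in\CH^2(\bar W)_\Q$ be any extension. By Theorem \ref{thm:hodge}$(ii)$ and $(iii)$, it is homologous to a sum of $\Q$-divisors of the $E_i$. Subtracting this sum, we may assume that $\bar z$ is homologically trivial on $\bar W$.

The morphism $(u,v)\colon Q\to\bar W\times Y$ is proper because $v$ is. By Lemma \ref{lemma:kunneth} we can write
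\[
(u,v)_*\kappa=\sum_i\alpha_i\times\beta_i,\qquad\alpha_i\in\CH_*(\bar W)_\Q,\quad\beta_i\in\CH_*(Y)_\Q.
\]
The projection formula now gives
\[
v_*(\kappa\cdot u^*z)=\pr_{Y*}\bigl((u,v)_*\kappa\cdot\pr_{\bar W}^*\bar z\bigr)=\sum_i\deg(\alpha_i\cdot\bar z)\,\beta_i,
\]
where $\deg$ is the degree of the zero-dimensional component. These degrees vanish since $\bar z$ is homologically trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:decomp}}\label{sect:proof}

For a finite \'etale cover $B'\to B$, we write $\sX',\sF',\sP'$ for the families pulled back to $B'$, and
\[
W=\sF'\times_{B'}\sF',\qquad \sI=(p\times p)_*(q\times q)^*\Delta_{\sX'/B'}\in\CH^2(W).
\]
On each fibre, $\sI$ restricts to the incidence class. The symplectic hypothesis enters only in the following proposition.

\begin{prop}\label{prop:spread}
There exist a connected finite \'etale cover $B'\to B$ and finitely many classes $D_i,D'_i\in\CH^1(\sF')_\Q$ such that
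\[
z=\varepsilon\sI-\sum_i\pr_1^*D_i\cdot\pr_2^*D'_i
\]
has class zero in $H^4(W)$.
\end{prop}

\begin{proof}
Put $H=\pi^\#H^2(F)$. Since $\hat f$ is symplectic, the Hodge structure $H$ is of type $(1,1)$. It is primitive, because the linear form $a\mapsto\int_Fa\,g^3$ is $G$-invariant. By the Hodge--Riemann relations, the quadratic form $a\mapsto\int_Fa^2g^2$ is negative definite on $H$. The monodromy of $\sF\to B$ commutes with $G$ and fixes $g$. So it preserves $H$, this form, and the lattice $H\cap H^2(F,\Z)$, and therefore acts on $H$ through a finite group.

Let $B'\to B$ be the connected finite \'etale cover defined by the kernel of this action, and identify $F$ with the fibre of $\sF'$ at a point $o'$ above $o$. By Theorem \ref{thm:hodge}$(i)$ and $(iii)$, every element of $H$ is the class of $D|_F$ for some $D\in\CH^1(\sF')_\Q$. Replacing $D$ by $\pi^\#D$, we may assume that $\pi^\#D=D$.

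We have $\pi^\#H^0(F)=0$ and $H^1(F)=0$. The K\"unneth formula thus gives
\begin{equation}\label{eqn:low}
\varepsilon H^k(F\times F)=0\quad\text{for }k<4,\qquad\varepsilon H^4(F\times F)=H\otimes H.
\end{equation}
Write $[\varepsilon I]=\sum_i\delta_i\otimes\delta'_i$ with $\delta_i,\delta'_i\in H$, and lift these classes to $D_i,D'_i$ as above. The resulting cycle $z$ satisfies $\varepsilon z=z$, and its cohomology class vanishes on the fibre at $o'$.

The group $G\times G$ acts on the Leray spectral sequence of $\sigma\colon W\to B'$. The idempotent $\varepsilon$ cuts out a direct summand
\[
E_2^{j,k}=H^j(B',\varepsilon R^k\sigma_*\Q)\Longrightarrow\varepsilon H^{j+k}(W).
\]
By (\ref{eqn:low}), its rows $k<4$ are zero. Hence $\varepsilon H^4(W)$ injects into $H^0(B',R^4\sigma_*\Q)$, which injects into the cohomology of the fibre at $o'$ since $B'$ is connected. So $[z]=0$.
\end{proof}

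\begin{proof}[Proof of Theorem \ref{thm:decomp}]
Take $B'$ and $z$ as in Proposition \ref{prop:spread}. Let $Q=\sP'\times_{B'}\sP'$, let $u\colon Q\to W$ and $v\colon Q\to Y$ be the maps induced by $p$ and $q$, and let $\kappa=u^*(g_1^2g_2^2)$. The map $v$ is proper because $Q$ is proper over $B$. Proposition \ref{prop:vanishing} gives
\[
v_*u^*(g_1^2g_2^2\cdot z)=0\quad\text{in }\CH^4(Y)_\Q.
\]
Restrict this equality to the fibre $X\times X$ above $o$. The fibre of $Q$ above $o$ consists of one copy of $P\times P$ for each of the $d=\deg(B'/B)$ points $t\in B'$ above $o$. Restriction to a fibre commutes with proper push-forward \cite[Theorem 6.2]{Ful}, so we obtain
\[
d\,\Theta(\varepsilon I)=\sum_{t,i}\Theta(D_{i,t}\times D'_{i,t}),
\]
where $D_{i,t}$ and $D'_{i,t}$ are the restrictions of $D_i$ and $D'_i$ to $\sF'_t=F$. By Lemma \ref{lemma:36}, the left-hand side is $36d\,\varepsilon\Delta_X$. By (\ref{eqn:product}), the right-hand side is a sum of exterior products of classes of codimension 2. Dividing by $36d$ gives (\ref{eqn:decomp}).
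\end{proof}

\section{A remark on polarized automorphisms}\label{sect:remark}

\begin{rmk}\label{rmk:pol}
The two forms of Theorem \ref{thm:main} agree because the polarized automorphisms of $F$ are exactly those induced by automorphisms of $X$. We recall the argument of Charles \cite[Proposition 4]{Ch}. Induced automorphisms are clearly polarized. Conversely, $F$ is non-degenerate and linearly normal in its Pl\"ucker embedding, and the quadrics containing it cut out the Grassmannian of lines in $\P^5$ \cite[\S1]{AK}. So a polarized automorphism of $F$ extends to this Grassmannian. By \cite{Chow}, the extension comes from a projective transformation of $\P^5$. That transformation preserves $X$, since $X$ is the union of its lines.
\end{rmk}

\end{document}
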